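\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Stack}{\mathsf{Stack}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Is Reaching an Equilibrium Just a Matter of Timing?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown, Schneider, and Vodrahalli proved that every generalized equilibrium of a two-player game is the limit of play for some pair of algorithms, each of which keeps its regret guarantee against any opponent. We give a short proof of this theorem. Each action profile gets a clock which rings at a rate equal to its equilibrium probability, and the players follow the order of the rings until one of them departs from it. A single counting identity then gives both convergence and the regret bound, with no windows, approximating distributions, or parameters to tune. The proof also sharpens the theorem: play converges at the optimal rate $O(1/T)$, and regret exceeds the bound for any given base algorithm by only an additive constant. Finally, we recover the main applications of the theorem, with a shorter genericity argument for the instability of no-swap-regret play.
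\end{abstract}

\section{Introduction}

Which outcomes can two learning agents reach without giving up their regret guarantees? Low regret forces their empirical play toward a set of equilibria, such as the correlated equilibria in the case of swap regret \cite{HM}. The main theorem of Brown, Schneider, and Vodrahalli \cite[Theorem 1]{BSV} says that every point of this set can be reached, even when the two agents measure regret against different classes of deviations. It is the tool behind their characterizations of when no-swap-regret play is stable and of how much reward can be extracted from a no-regret learner.

The natural plan is to agree on a schedule of action profiles, and to fall back on an ordinary no-regret algorithm if the opponent leaves it. The work lies in the schedule. Its frequencies must converge to the target exactly, even when the target has irrational probabilities. Each of its prefixes must also have low regret, since the opponent may leave at any time. How little is needed to arrange this?

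\subsection{Our results}

\paragraph{How simple can the schedule be?} Given a target equilibrium $\Psi$, we sort the numbers $k/\Psi(z)$, over all positive integers $k$ and all profiles $z$ in the support, and play the corresponding profiles in that order. The counts in any prefix are then within $1$ of a \emph{multiple} of $\Psi$. We do not need to know which multiple, because the equilibrium constraints are homogeneous. This gives the whole theorem (Section \ref{sec:reach}), and the proof invokes no other result.

The proof in \cite{BSV} sets up windows of growing length, rounds $\Psi$ anew in each, estimates the effect of rounding on both the actual and the counterfactual rewards, sums the errors over windows, and keeps a budget of violations. Here all of those steps are replaced by equation \eqref{eq:clock}.

\paragraph{What does it cost to select an equilibrium?} Only a constant. In an $M\times N$ game with rewards in $[0,1]$, the empirical distribution after $T$ rounds is within $2MN/T$ of the target, and the regret bound of each base algorithm grows by at most $MN+1$. The corresponding error terms in \cite{BSV} are stated as $o(1)$ and $o(T)$.

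\paragraph{When is no-swap-regret play stable?} In Section \ref{sec:stable} we rederive the answer given in \cite{BSV}, including the fact that stability requires a pure Nash equilibrium in almost all games. For this last statement it is enough to add constants to rows and columns of the reward matrices, and we never need uniqueness of Stackelberg strategies.

\subsection{Related work}

The plan of following a schedule with a no-regret fallback is a form of the trigger strategies used in folk theorems, and is not ours. Monnot and Piliouras \cite{MP} used it for coarse correlated equilibria, before the general result of \cite{BSV}. A recent proof for general deviation classes is given by Maiti, Liu, Jamieson, and Ratliff \cite[Appendix C]{MLJR}. They switch at the first mismatch, as we do, but still pass through approximations of the target and charge the approximation errors to regret. If the target is rational, one can simply repeat a finite cycle of profiles. That argument does not prove the full theorem, and the regret bound it gives grows with the common denominator. Our argument treats all targets at once. A related line of work describes the outcomes an opponent can induce against a given learner, using Blackwell approachability \cite{ACS}.

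The ordering we use is also classical: it is the order in which the Jefferson--D'Hondt method awards seats to parties \cite{BY}. Sequences which track prescribed frequencies are studied in the chairman assignment problem \cite{Tij}, and deterministic sequences have long served in place of public randomization in repeated games \cite{Sor,FM}. Our contribution is the observation that this ordering, combined with homogeneity of the regret constraints, removes the approximation argument from the theorem.

\subsection{Notation and preliminaries}

Players $A$ and $B$ have action sets $\A$ and $\B$, of sizes $M$ and $N$, and reward functions $u_A$ and $u_B$, which we extend linearly to distributions. After rescaling, rewards lie in $[0,1]$. A \emph{profile} is a pair $z=(a,b)\in\A\times\B$, and we treat functions on profiles as vectors in $\mathbb{R}^{MN}$. The players move simultaneously for $T$ rounds and observe each other's actions after each round. Algorithms may be randomized and may depend on the game and on $T$. We write $\BR(\alpha)$ for the set of pure best responses to a mixed strategy $\alpha$.

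\section{Reaching generalized equilibria}\label{sec:reach}

We begin with $\Phi$-regret \cite{GJ} and the asymmetric equilibria of \cite{BSV}. Let $\Phi_A$ be any set of maps $f:\A\to\Delta(\A)$, and let $\Phi_B$ be any set of maps $f:\B\to\Delta(\B)$. The \emph{gain} of a deviation $f\in\Phi_A$ is the vector
\[
g_f(a,b)=u_A(f(a),b)-u_A(a,b)\in[-1,1],
\]
and gains for player $B$ are defined symmetrically.

\begin{definition}[No-$\Phi$-regret algorithms]
The $\Phi$-\textup{regret} of a sequence of profiles $y_1,\dots,y_T$ is $\sup_{f\in\Phi}\sum_{t=1}^T g_f(y_t)$. A nonnegative, nondecreasing function $R$ is a $\Phi$-\textup{regret bound} for an algorithm if, for every $T$ and every adversary, its expected $\Phi$-regret over $T$ rounds is at most $R(T)$. The algorithm is \textup{no-$\Phi$-regret} if it has such a bound with $R(T)=O(T^c)$ for some $c<1$.
\end{definition}

\begin{definition}[Generalized equilibria]
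A distribution $\Psi\in\Delta(\A\times\B)$ is a $(\Phi_A,\Phi_B)$-\textup{equilibrium} if $\ip{\Psi}{g_f}\le 0$ for every $f\in\Phi_A$ and every $f\in\Phi_B$.
\end{definition}

An empty class imposes no constraint. The following is Theorem 1 of \cite{BSV}, with explicit bounds added.

\begin{theorem}\label{thm:main}
Let $\Psi$ be a $(\Phi_A,\Phi_B)$-equilibrium of any game, supported on $K\le MN$ profiles. Let $\LL_A$ and $\LL_B$ be algorithms with $\Phi_A$- and $\Phi_B$-regret bounds $R_A$ and $R_B$. Then there are algorithms $\LL_A^*$ and $\LL_B^*$ such that:
\begin{itemize}
\item When they play each other, the empirical distribution of the first $t$ rounds is within $2K/t$ of $\Psi$ in $\ell_1$ distance, for every $t\ge1$.
\item Against arbitrary adversaries, they have $\Phi_A$- and $\Phi_B$-regret bounds $R_A+K+1$ and $R_B+K+1$. In particular, if $\LL_A$ and $\LL_B$ are no-$\Phi_A$-regret and no-$\Phi_B$-regret, then so are $\LL_A^*$ and $\LL_B^*$.
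\end{itemize}
\end{theorem}

The idea is to measure progress by the time shown on the clocks, instead of by the number of rounds played.

\begin{proof}
Give each profile $z$ in the support of $\Psi$ a clock which rings at times $1/\Psi(z),\,2/\Psi(z),\,\dots$. List all rings chronologically, breaking ties in a fixed way, and let $z_t$ be the profile whose clock makes the $t$-th ring. In round $t$, each of $\LL_A^*$ and $\LL_B^*$ plays its own component of $z_t$. After the first round in which its opponent fails to do likewise, it runs a fresh copy of $\LL_A$ or $\LL_B$ for all remaining rounds.

Let $n_t(z)$ count the occurrences of $z$ in $z_1,\dots,z_t$, and let $s$ be the time of the $t$-th ring (with $s=0$ if $t=0$). The first $t$ rings include every ring before time $s$ and none after it, so $s\Psi(z)-1\le n_t(z)\le s\Psi(z)$ for every $z$. Hence
\begin{equation}\label{eq:clock}
n_t=s\Psi-r,\qquad\text{where } r\ge0 \text{ and } \|r\|_1\le K.
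\end{equation}

\emph{Convergence.} When the two algorithms meet, neither leaves the schedule, so the empirical distribution is $n_t/t$. Summing the coordinates of \eqref{eq:clock} gives $s=t+\|r\|_1$. Thus $n_t-t\Psi=\|r\|_1\Psi-r$, which has $\ell_1$ norm at most $2K$.

\emph{Regret.} By symmetry, consider player $A$. Let $t$ be the number of rounds before the adversary first leaves the schedule, with $t=T$ if it never does. Over these rounds, any $f\in\Phi_A$ gains
\[
\ip{n_t}{g_f}=s\ip{\Psi}{g_f}-\ip{r}{g_f}\le 0+K.
\]
It gains at most $1$ in the next round. Any remaining rounds form a fresh run of $\LL_A$, whose expected regret, conditional on the history before it starts, is at most $R_A(T)$.
\end{proof}

We note a few features of this argument, none of which is needed for the theorem.
\begin{itemize}
\item On every play, the regret of $\LL_A^*$ is at most $K+1$ plus that of its copy of $\LL_A$. Worst-case and high-probability guarantees therefore carry over as well. If $\LL_A$ needs a horizon, we give it the number of remaining rounds. If it does not, neither does $\LL_A^*$.
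\item The proof is unchanged for any number of players, who switch once anyone has left the schedule. It is also unchanged if play is recorded as mixed strategies, where anything other than the scheduled pure action counts as leaving.
\item The algorithms can tolerate violations, as those in \cite{BSV} do. If they switch only after the $d$-th violation, then play up to the switch differs from the schedule in at most $d$ rounds, and the bound becomes $R_A+K+2d$.
\item The rate $1/t$ is optimal for realized play unless $\Psi$ is a point mass. If $0<\Psi(z)<1$, then along any sequence of profiles, $n_t(z)-t\Psi(z)$ moves by at least $\min\{\Psi(z),1-\Psi(z)\}$ in each round, and so cannot tend to $0$.
\end{itemize}

For applications, let $\Ee$ be the class of constant maps (external regret), and let $\I$ be the class of maps which replace one action by another and fix the rest (internal regret, or swap regret up to a factor depending on the game). We use the standard fact that in every finite game, each of these classes has an algorithm with regret bound $O(\sqrt T)$ \cite{HM,CL}. Let $\Val_A(\emptyset,\Ee)$ be the largest reward for player $A$ at an $(\emptyset,\Ee)$-equilibrium. It is shown in \cite{BSV} that this value is attainable against some no-regret learner, up to a total error of $o(T)$. We obtain a constant error.

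\begin{corollary}
In every game there is a no-$\Ee$-regret algorithm for player $B$ against which some strategy for player $A$ earns a total reward within $2MN$ of $\Val_A(\emptyset,\Ee)\cdot T$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} to an $(\emptyset,\Ee)$-equilibrium which is best for $A$, taking any algorithm as $\LL_A$.
\end{proof}

\section{Stable pairs of no-swap-regret algorithms}\label{sec:stable}

Would two no-swap-regret learners want to keep their algorithms? Call a pair of algorithms \emph{stable} if neither player can raise their expected total reward by more than $o(T)$ by changing algorithm. In the language of \cite{BSV}, such a pair is an $o(T)$-approximate Nash equilibrium of the metagame. Stability is governed by correlated equilibria, which are the $(\I,\I)$-equilibria, and by Stackelberg values.

\begin{definition}[Stackelberg values]
For $b\in\B$, let $V_b=\max\{u_A(\alpha,b):\alpha\in\Delta(\A),\ b\in\BR(\alpha)\}$, with $V_b=-\infty$ if there is no such $\alpha$. The \textup{Stackelberg value} of player $A$ is $\Stack_A=\max_b V_b$, and $\Stack_B$ is defined by exchanging the players.
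\end{definition}

\begin{assumption}\label{assum}
Every action of either player which is a best response to some mixed strategy is the unique best response to some mixed strategy.
\end{assumption}

\begin{theorem}[\cite{BSV}]\label{thm:stable}
Under Assumption \ref{assum}, some (respectively, every) pair of no-swap-regret algorithms is stable if and only if some (respectively, every) correlated equilibrium gives both players their Stackelberg values. Both conditions can be tested in polynomial time.
\end{theorem}

The proof in Appendix \ref{app:stable} follows the route of \cite{BSV}. It includes the result of Deng, Schneider, and Sivan \cite{DSS} that the best average reward against a no-swap-regret learner tends to the Stackelberg value. We give it in full so that the next theorem is self-contained.

\begin{theorem}[\cite{BSV}]\label{thm:generic}
For Lebesgue-almost all games $(u_A,u_B)\in\mathbb{R}^{2MN}$, if some pair of no-swap-regret algorithms is stable, then the game has a pure Nash equilibrium.
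\end{theorem}

Adding a constant to one column of $u_A$ moves exactly one of the values $V_b$, so ties among them have measure zero. A correlated equilibrium worth $\Stack_A$ must then lie in a single column, and one worth $\Stack_B$ must lie in a single row. Appendix \ref{app:generic} gives the details, and obtains Assumption \ref{assum} from the same kind of shift.

\begin{thebibliography}{99}

\bibitem{ACS}
Eshwar Ram Arunachaleswaran, Natalie Collina, and Jon Schneider.
Pareto-optimal algorithms for learning in games.
arXiv:2402.09549, 2024.

\bibitem{BY}
Michel L. Balinski and H. Peyton Young.
\emph{Fair Representation: Meeting the Ideal of One Man, One Vote}.
Yale University Press, 1982.

\bibitem{BSV}
William Brown, Jon Schneider, and Kiran Vodrahalli.
Is learning in games good for the learners?
arXiv:2305.19496, 2023.

\bibitem{CL}
Nicol\`o Cesa-Bianchi and G\'abor Lugosi.
\emph{Prediction, Learning, and Games}.
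Cambridge University Press, 2006.

\bibitem{DSS}
Yuan Deng, Jon Schneider, and Balasubramanian Sivan.
Strategizing against no-regret learners.
\emph{Advances in Neural Information Processing Systems}, 32, 2019.

\bibitem{FM}
Drew Fudenberg and Eric Maskin.
On the dispensability of public randomization in discounted repeated games.
\emph{Journal of Economic Theory}, 53(2):428--438, 1991.

\bibitem{GJ}
Amy Greenwald and Amir Jafari.
A general class of no-regret learning algorithms and game-theoretic equilibria.
In \emph{Learning Theory and Kernel Machines}, pages 2--12. Springer, 2003.

\bibitem{HM}
Sergiu Hart and Andreu Mas-Colell.
A simple adaptive procedure leading to correlated equilibrium.
\emph{Econometrica}, 68(5):1127--1150, 2000.

\bibitem{MLJR}
Arnab Maiti, Junyan Liu, Kevin Jamieson, and Lillian J. Ratliff.
Revisiting the Bertrand paradox via equilibrium analysis of no-regret learners.
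arXiv:2602.21620, 2026.

\bibitem{MP}
Barnab\'e Monnot and Georgios Piliouras.
Limits and limitations of no-regret learning in games.
\emph{The Knowledge Engineering Review}, 32:e21, 2017.

\bibitem{Sor}
Sylvain Sorin.
On repeated games with complete information.
\emph{Mathematics of Operations Research}, 11(1):147--160, 1986.

\bibitem{Tij}
Robert Tijdeman.
The chairman assignment problem.
\emph{Discrete Mathematics}, 32(3):323--330, 1980.

\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:stable}}\label{app:stable}

\begin{proof}
Let $\varphi$ be an $(\emptyset,\I)$-equilibrium. For each $b$ with marginal probability $\varphi(b)>0$, the constraints say that $b$ is a best response to the conditional distribution $\alpha_b$ of $A$'s action. Summing over these $b$ gives
\begin{equation}\label{eq:stack}
u_A(\varphi)=\sum_b\varphi(b)\,u_A(\alpha_b,b)\le\sum_b\varphi(b)\,V_b\le\Stack_A.
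\end{equation}

Fix a no-swap-regret algorithm for $B$ and any strategy for $A$ at each horizon $T$, and let $\varphi_T$ be the expected empirical distribution. For each of $B$'s deviations $f\in\I$ we have $\ip{\varphi_T}{g_f}\le R_B(T)/T\to0$, so every limit point of $\varphi_T$ is an $(\emptyset,\I)$-equilibrium. By \eqref{eq:stack} and compactness, $A$'s best average reward is at most $\Stack_A+o(1)$.

For the reverse bound, let $(\alpha,b)$ attain $\Stack_A$, and choose $\alpha'$ with $\BR(\alpha')=\{b\}$ by Assumption \ref{assum}. For $0<\varepsilon<1$, the only best response to $\alpha_\varepsilon=(1-\varepsilon)\alpha+\varepsilon\alpha'$ is $b$. If $A$ samples independently from $\alpha_\varepsilon$ in each round, then $\varphi_T$ is a product distribution with first marginal $\alpha_\varepsilon$. Its limit points are $(\emptyset,\I)$-equilibria, so its second marginal tends to the point mass on $b$. Hence $u_A(\varphi_T)\to u_A(\alpha_\varepsilon,b)\ge\Stack_A-\varepsilon$. As $\varepsilon$ is arbitrary, $A$'s best average reward tends to $\Stack_A$. The same holds with the players exchanged.

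A pair of no-swap-regret algorithms is therefore stable exactly when every limit point of its sequence $\varphi_T$ gives both players their Stackelberg values. Such limit points exist and are correlated equilibria, and by Theorem \ref{thm:main} every correlated equilibrium is the limit for some pair. This proves both equivalences.

Finally, each $V_b$ is the value of a linear program. By \eqref{eq:stack} and its counterpart for $B$, the two conditions say that the maximum (respectively, minimum) of $u_A+u_B$ over correlated equilibria equals $\Stack_A+\Stack_B$. These are also linear programs of polynomial size.
\end{proof}

\section{Proof of Theorem \ref{thm:generic}}\label{app:generic}

\begin{proof}
By Fubini's theorem, a Borel subset of $\mathbb{R}^{2MN}$ is null if it meets each line in some fixed direction at most once. We use this twice.
\begin{itemize}
\item Let $m_b=\max_{\alpha}\min_{b'\ne b}\,\bigl(u_B(\alpha,b)-u_B(\alpha,b')\bigr)$, with $m_b=+\infty$ if $N=1$. Then $b$ is a best response to some strategy exactly when $m_b\ge0$, and is the unique best response to some strategy exactly when $m_b>0$. Adding a constant to column $b$ of $u_B$ adds that constant to $m_b$. So $m_b\neq0$ in almost all games.
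\item Adding a constant to column $b$ of $u_A$ adds that constant to $V_b$ and leaves every other $V_{b'}$ unchanged. So the finite values among the $V_b$ are distinct in almost all games.
\end{itemize}
The exceptional sets are Borel, since $m_b$ is continuous and $V_b$ is upper semicontinuous as a function of the game.

Applying this to both players, almost every game satisfies Assumption \ref{assum}, has a unique column $b^*$ attaining $\Stack_A$, and has a unique row $a^*$ attaining $\Stack_B$. Fix such a game and rescale its rewards to $[0,1]$, which affects neither these properties nor stability. If some no-swap-regret pair is stable, Theorem \ref{thm:stable} gives a correlated equilibrium $\varphi$ for which \eqref{eq:stack} and its counterpart for $B$ hold with equality. Then $\varphi$ is supported on column $b^*$ and on row $a^*$. A correlated equilibrium supported on the single profile $(a^*,b^*)$ is a pure Nash equilibrium.
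\end{proof}

\end{document}
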